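Claude

*Autonomous unpublished manuscript*

# CAUSAL MODULAR GROUPS AND CONFORMAL COVARIANCE IN QUANTUM FIELD THEORY

**ABSTRACT.** We prove a converse, in every space-time dimension $d\ge3$, to the theorem that the modular groups of a conformal net act geometrically. Call a double cone causal if its vacuum modular group, run backwards, never takes an observable out of the past of a point. A Poincaré covariant net with the Bisognano-Wichmann property is conformally covariant as soon as it has arbitrarily large causal double cones. No dilation symmetry, stress-energy tensor, field or phase space condition is assumed, and the conformal group acts on the given local algebras. Hence in a non-conformal theory the modular dynamics of every sufficiently large double cone violates causality. If the modular group of the light cone acts by dilations, the Markov property of the vacuum on the cone also implies conformal covariance. An example shows that this hypothesis on the light cone is not sufficient by itself.

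## Introduction

The vacuum gives the von Neumann algebra $\mathcal A(O)$ of a double cone $O$ an intrinsic dynamics, its modular group. A minimal requirement on a relativistic dynamics is that it respect the causal order. With the usual conventions modular time runs towards the past, so the requirement reads
$$\Delta_O^{it}\,\mathcal A\big(O\cap(x+V_-)\big)\,\Delta_O^{-it}\subset\mathcal A\big(O\cap(x+V_-)\big),\qquad x\in O,\ t\ge0,$$
where $V_-$ is the backward light cone. When this holds we call $O$ *causal*. The condition does not say where an observable goes, nor that local algebras are mapped onto local algebras.

In a conformal theory every double cone is causal, because its modular group is a group of conformal transformations. This was shown by Hislop and Longo for the free massless field [10], and by Brunetti, Guido and Longo in general [5].

The converse problem is to recognize conformal symmetry from the modular groups. On the line it was solved by Guido, Longo and Wiesbrock [9]. In two dimensions Morinelli and Tanimoto [12] obtained Möbius covariance from dilation covariance, the geometric action of the modular groups of wedges and light cones, and a modular condition on half-bands.

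For $d\ge3$ we know of no such criterion. Trebels (see [4]) and Sorce [16] start from a modular flow that is already geometric and show that it is a conformal flow; Sorce also argues that, unless it is isometric, it can only occur in a conformal theory. Kähler and Wiesbrock [11] construct the Poincaré group from algebras in prescribed modular positions. In the field theoretic approach to scale versus conformal invariance [13], a recent preprint [14] obtains a traceless stress-energy tensor for $d=4$, assuming among other things a local dilatation current and a discrete spectrum of dimensions. Its conclusion is local, and the action of the conformal group on the net is left open there.

Here we solve the converse problem for all $d\ge3$. If a net with the Bisognano-Wichmann property has arbitrarily large causal double cones, then its Poincaré representation extends to the conformal group, which acts covariantly on the net (Theorem 2.6). Dilation covariance and the modular structure of the light cone, which are hypotheses in [12], are now conclusions. For additive nets the criterion is also necessary.

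The method comes from [5]. There the quotient of a modular group by the expected geometric group is shown, through Borchers' theorem [3], to commute with a set of generators of the symmetry group, and is then seen to be trivial. We apply this idea before the symmetry is known to exist. A region cut out of a light cone by a null plane is half-sided modular in a wedge, and this gives a candidate for a special conformal transformation; such null cuts were studied by Casini, Testé and Torroba [6]. Causality makes this candidate generate a copy of $SL(2,\mathbf R)$, locally, with a *part* of a light-like translation. The remaining part commutes with two opposite groups of null rotations. If $d\ge3$ these generate the Lorentz group, so the remaining part is trivial.

The Bisognano-Wichmann property for wedges is assumed throughout. We do not decide whether scale invariance, together with conditions such as those of [14], implies causality. Scale invariance alone does not, as the example at the end of Section 2 shows.

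## 1. Local nets and causal inclusions, general setting

This section fixes the notation and proves three general lemmas. One-parameter unitary groups are strongly continuous, and limits of operators are strong limits.

*Geometrical preliminaries.* Let $M=\mathbf R^d$, $d\ge3$. We put $u=x_0+x_1$, $v=x_0-x_1$ and write $x=ue_u+ve_v+x_\perp$, so that $x^2=uv-|x_\perp|^2$. The open light cones are $V_\pm$. The double cone $O(p,q)=(p+V_+)\cap(q+V_-)$ has *size* $\sqrt{(q-p)^2}$, and $O_q=O(0,q)$. We also use the wedge and the *half-bands*
$$W=\{u<0,\ v>0\},\qquad X(a,b)=\{x\in ae_u+V_+:\ u<b\},\qquad X_h=X(0,h),$$
where $a<b$ and $h>0$. Each half-band lies in a translate of $W$.

The connected conformal group $\mathcal C$ is generated by the translations $\tau_a$, the group $G_0$ of proper orthochronous Lorentz transformations and dilations, and the special transformations
$$k_ax=\frac{x+x^2a}{1+2a\cdot x+a^2x^2}.$$
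The products $\tau_a\,m\,k_b$, $m\in G_0$, fill an open neighborhood of the identity, and their factors are uniquely and smoothly determined. For $a\in\overline V_+$ put $R_a=k_aV_+$. Thus $R_a=O_{a/a^2}$ if $a$ is time-like, and $R_{e_v/h}=X_h$. Moreover $R_a\subset R_b$ iff $a-b\in\overline V_+$.

From
$$k_{-se_v}(u,v,x_\perp)=\Big(\frac u{1-su},\ v+\frac{s|x_\perp|^2}{1-su},\ \frac{x_\perp}{1-su}\Big)$$
one checks that, for $rs<1$ and $\mu=(1-rs)^{-1}$,
$$k_{-se_v}\,\tau_{re_u}=\tau_{r\mu e_u}\,m_\mu\,k_{-s\mu e_v},\qquad m_\mu(u,v,x_\perp)=(\mu^2u,v,\mu x_\perp).\tag{1.1}$$
The transformations in (1.1) commute with those obtained by exchanging $u$ and $v$.

*Poincaré covariant nets.* If $\Omega$ is cyclic and separating for a von Neumann algebra $\mathcal M$, we write its modular group multiplicatively:
$$\delta_{\mathcal M}(\lambda)=\Delta_{\mathcal M}^{it},\qquad\lambda=e^{2\pi t}.$$
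We consider an inclusion preserving map $O\to\mathcal A(O)$ from double cones to von Neumann algebras on a Hilbert space. The algebra of any other open region is generated by the $\mathcal A(O)$ with $O$ in that region, and we write $\delta_W$ for $\delta_{\mathcal A(W)}$, and so on. The standing assumptions are the following.

(a) Algebras of space-like separated double cones commute.

(b) The net is covariant under a positive energy unitary representation $U$ of $\mathcal P_+^\uparrow$. There is a $U$-invariant vector $\Omega$ which is cyclic for each $\mathcal A(O)$.

(c) *Bisognano-Wichmann property.* Let $B(\lambda)$ represent the boost $(u,v,x_\perp)\to(\lambda u,v/\lambda,x_\perp)$, let $j(u,v,x_\perp)=(-u,-v,x_\perp)$, and let $J$ be the modular conjugation of $\mathcal A(W)$. Then
$$\delta_W(\lambda)=B(\lambda),\qquad J\mathcal A(O)J=\mathcal A(jO).$$

Property (c) is the conclusion of the theorem of Bisognano and Wichmann for Wightman fields [2]. For Haag dual nets its second half follows from the first [8]. It implies that $J$ is also the modular conjugation of the opposite wedge $jW$. By (a) and (b), $\Omega$ is cyclic and separating for the algebras of double cones, half-bands and wedges. The translation operators are denoted by $T(a)$.

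The net is *conformally covariant* if $U$ extends to an $\Omega$-preserving unitary representation $\tilde U$ of the universal covering $\tilde{\mathcal C}$ such that, for each double cone $O$,
$$\tilde U(g)\mathcal A(O)\tilde U(g)^*=\mathcal A(gO)$$
for all $g$ in a neighborhood of the identity.

*Half-sided modular inclusions.* We quote the following results.

**1.1 Theorem.** *Let $\Omega$ be cyclic and separating for $\mathcal M$.*

*(i)* (Borchers [3]) *Let $V$ be a one-parameter unitary group with positive generator, fixing $\Omega$, with $\operatorname{Ad}V(s)\mathcal M\subset\mathcal M$ for $s\ge0$. Then $\operatorname{Ad}\delta_{\mathcal M}(\lambda)V(s)=V(s/\lambda)$ and $J_{\mathcal M}V(s)J_{\mathcal M}=V(-s)$.*

*(ii)* (Wiesbrock [18], Araki and Zsidó [1]) *Let $\Omega$ be cyclic for $\mathcal N\subset\mathcal M$, let $\epsilon=\pm1$, and suppose that $\operatorname{Ad}\delta_{\mathcal M}(\lambda^\epsilon)\mathcal N\subset\mathcal N$ for $\lambda\ge1$. Then there is a one-parameter unitary group $V$, fixing $\Omega$, with*
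$$\mathcal N=\operatorname{Ad}V(1)\mathcal M,\qquad\operatorname{Ad}\delta_{\mathcal M}(\lambda)V(s)=V(\lambda^\epsilon s),\qquad J_{\mathcal M}V(s)J_{\mathcal M}=V(-s).$$

We call $\mathcal N\subset\mathcal M$ *causal* if the hypothesis of (ii) holds with $\epsilon=1$. Its group $V=V_{\mathcal N,\mathcal M}$ is then determined by
$$\delta_{\mathcal N}(\lambda)\,\delta_{\mathcal M}(\lambda)^{-1}=V(1-\lambda),\tag{1.2}$$
and both $\delta_{\mathcal M}(\lambda)$ and $\delta_{\mathcal N}(\lambda)$ conjugate $V(s)$ into $V(\lambda s)$. The double cone $O(p,q)$ is causal iff $\mathcal A(O(p,x))\subset\mathcal A(O(p,q))$ is causal for all $x\in O(p,q)$. By covariance this depends only on its size.

**1.2 Lemma.** *Let $\mathcal M_n$ be an increasing sequence generating $\mathcal M$, with $\Omega$ cyclic and separating for each $\mathcal M_n$. Then $\Omega$ is separating for $\mathcal M$ iff $\Delta_{\mathcal M_n}^{it}$ converges to a one-parameter unitary group, and the limit is then $\Delta_{\mathcal M}^{it}$. In particular, causality of an inclusion is preserved by increasing limits of either algebra, as long as $\Omega$ remains separating.*

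**Proof.** Let $E_n$, $E$ be the real orthogonal projections onto the closures $K_n$, $K$ of $(\mathcal M_n)_{sa}\Omega$, $\mathcal M_{sa}\Omega$. Then $E_n\to E$. By [15],
$$2(1+\Delta_{\mathcal M_n})^{-1}=E_n+iE_ni^{-1}\longrightarrow R\equiv E+iEi^{-1}.$$
If $\Omega$ is separating for $\mathcal M$, then $R=2(1+\Delta_{\mathcal M})^{-1}$, and convergence of the resolvents gives convergence of the unitary groups.

Conversely, if $\Delta_{\mathcal M_n}^{it}\to e^{itL}$, then $R=2(1+e^L)^{-1}$ does not have the eigenvalue $2$, so $K\cap iK=\{0\}$. Hence $x\Omega=0$ implies $x^*\Omega=0$ for $x\in\mathcal M$. Applying this to $yx$, $y\in\mathcal M$, we get $x^*\mathcal M\Omega=0$, so $x=0$. The last assertion is now clear. $\square$

**1.3 Lemma.** *Let $\mathcal N_1\subset\dots\subset\mathcal N_n$, with $\mathcal N_i\subset\mathcal N_k$ causal for all $i<k$. Then the groups $V_{ik}=V_{\mathcal N_i,\mathcal N_k}$ commute with each other, and $V_{ik}(s)V_{kl}(s)=V_{il}(s)$.*

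**Proof.** Put $Z(s)=V_{ik}(s)V_{kl}(s)$. By (1.2), $Z(s)=V_{il}(s)$ for $s<1$, so $Z$ satisfies the group law near $0$. Since $\operatorname{Ad}\delta_{\mathcal N_k}(\lambda)Z(s)=Z(\lambda s)$, it does so everywhere, and $Z=V_{il}$.

The equality $Z(-s)=Z(s)^{-1}$ says that $V_{ik}(s)$ and $V_{kl}(s)$ commute. Then $V_{ik}(s)$ and $V_{kl}(s')$ commute for rational $s/s'$, hence always. Thus $V_{i,i+1}$ commutes with all $V_{i+1,l}$, and therefore with all $V_{l,l+1}$. These groups generate the others. $\square$

*A relation of rank one.* The next lemma adapts Steinberg's computations in $SL_2$ [17].

**1.4 Lemma.** *Let $\alpha,\beta$ be one-parameter unitary groups and $B$ a continuous unitary representation of $\mathbf R_+$, with*
$$\operatorname{Ad}B(\lambda)\alpha(s)=\alpha(\lambda s),\qquad\operatorname{Ad}B(\lambda)\beta(s)=\beta(s/\lambda).$$
*Put $w_r=\beta(1/r)\alpha(r)\beta(1/r)$ for $r\ne0$, $w=w_1$ and $D(\lambda)=wB(\lambda)w^{-1}$. Suppose that $\operatorname{Ad}w$ exchanges $\alpha(s)$ and $\beta(s)$ for all $s$. Then $D$ commutes with $B$, each $\operatorname{Ad}w_r$ exchanges $B(\lambda)$ and $D(\lambda)$, and*
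$$\beta(s)\alpha(r)=\alpha(r\mu)\,B(\mu)D(\mu)^{-1}\,\beta(s\mu),\qquad rs<1,\quad\mu=(1-rs)^{-1}.\tag{1.3}$$

**Proof.** We have $w=\operatorname{Ad}w(w)=\alpha(1)\beta(1)\alpha(1)$. Also $w_r=\operatorname{Ad}B(r)w$ for $r>0$, and $w_{-r}=w_r^{-1}$. So, for all $r\neq0$, $w_r=\alpha(r)\beta(1/r)\alpha(r)$, and $\operatorname{Ad}w_r$ exchanges $\alpha(s)$ and $\beta(s/r^2)$.

Let $G$ be the group generated by $\alpha$ and $\beta$, and put $\theta(\mu)=w_\mu^{-1}w\in G$ for $\mu>0$. Then $\operatorname{Ad}\theta(\mu)=\operatorname{Ad}B(\mu^2)$ on $G$, as one sees on the generators. This has two consequences.

First, $B$ commutes with the center of $G$. The center contains $w^2$, so $w_r^2=w^2$ for $r>0$, and $D(\lambda)=w^{-1}B(\lambda)w$.

Second, $\theta$ is a homomorphism modulo the center. So $\theta(\mu)$ and $\theta(\mu')$ commute when $\mu,\mu'$ are integer powers of the same number, and by continuity they always commute. Hence $B$ commutes with $\theta(\mu)=B(\mu)D(\mu)^{-1}$, and so with $D$.

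Conjugating by $B(r)$, we find for $r>0$ that $\operatorname{Ad}w_r$ exchanges $B(\lambda)$ and $D(\lambda)$, and that $w_{r\mu}^{-1}w_r=\theta(\mu)$. Both facts extend to $r<0$, because $w_{-r}=w_r^{-1}=w^{-2}w_r$ for $r>0$.

Finally let $r\ne0$. Since $s-1/r=-1/(r\mu)$,
$$\beta(s)\alpha(r)=\beta\big(-\tfrac1{r\mu}\big)\,w_r\,\beta\big(-\tfrac1r\big)=\alpha(r\mu)\,w_{r\mu}^{-1}\,\alpha(r\mu)\,w_r\,\beta\big(-\tfrac1r\big)=\alpha(r\mu)\,\theta(\mu)\,\beta\big(\tfrac{\mu-1}r\big),$$
and $(\mu-1)/r=s\mu$. $\square$

## 2. Causal double cones and the conformal group

In this section we construct the special conformal transformations and prove the main theorem.

Put $\alpha(s)=T(se_u)$. A bar denotes conjugation by the rotation through $\pi$ in the $(x_1,x_2)$-plane, which exchanges $u$ and $v$. Thus $\bar\alpha(s)=T(se_v)$ and $\bar B(\lambda)=B(1/\lambda)$. By Theorem 1.1(i), applied to $jW$, $J\alpha(s)J=\alpha(-s)$.

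For a transverse vector $c\in\mathbf R^{d-2}$, let $N(c)$ represent the null rotation
$$(u,v,x_\perp)\to(u,\ v+2\langle c,x_\perp\rangle+|c|^2u,\ x_\perp+cu),$$
where $\langle\cdot,\cdot\rangle$ is the Euclidean product. Then $\operatorname{Ad}B(\lambda)N(c)=N(c/\lambda)$. The operator
$$N_a(c)\equiv\operatorname{Ad}\alpha(a)N(c)=\bar\alpha(-a|c|^2)\,T(-ac)\,N(c)$$
implements a transformation that preserves $X(a,b)$.

The first lemma does not use causality.

**2.1 Lemma.** *There is a one-parameter unitary group $\beta$, fixing $\Omega$, such that*
$$\operatorname{Ad}B(\lambda)\beta(s)=\beta(s/\lambda),\qquad J\beta(s)J=\beta(-s),$$
$$\mathcal A(X(a,b))=\operatorname{Ad}\Big(\alpha(b)\,\beta\big(\tfrac1{b-a}\big)\Big)\mathcal A(W).\tag{2.1}$$
*It commutes with $\bar\alpha$, and*
$$\operatorname{Ad}\beta(s)\,T(c)=\bar\alpha(s|c|^2)\,T(c)\,N(sc),\qquad s>0.\tag{2.2}$$

**Proof.** The boost with parameter $\lambda$ maps $X(-1,0)\subset W$ onto $X(-\lambda,0)$. So Theorem 1.1(ii) applies with $\epsilon=-1$ and gives $\beta$, with $\operatorname{Ad}\beta(1)\mathcal A(W)=\mathcal A(X(-1,0))$. Formula (2.1) follows by boosting and translating. In particular
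$$\delta_{X(-1/s,0)}(\lambda)=\beta(s)B(\lambda)\beta(-s)=\beta(s-s/\lambda)B(\lambda),\qquad s>0.$$
By Theorem 1.1(i) this group has the same commutation relation with $\bar\alpha$ as $B(\lambda)$. Hence $\beta$ commutes with $\bar\alpha$.

The same group commutes with $N_{-1/s}(c)$. Taking $\lambda=s/(s-r)$ and letting $s\to\infty$, we see that $\beta(r)$ commutes with $N(c)$. It follows that the operator
$$\beta(-s)N_{-1/s}(sc)\beta(s)=\bar\alpha(s|c|^2)\,\beta(-s)T(c)\beta(s)\,N(sc)$$
commutes with $B$. Conjugating the right hand side by $B(\lambda)$ and letting $\lambda\to\infty$, we find that it equals $T(c)$. This is (2.2). $\square$

In Lemmas 2.2 to 2.5 we assume that *there are causal double cones of sizes $r_n\uparrow\infty$*.

**2.2 Lemma.** *Put $q_n=he_u+(r_n^2/h)e_v$. Then $\delta_{O_{q_n}}(\lambda)\to\delta_{X_h}(\lambda)$. The inclusions $\mathcal A(O_q)\subset\mathcal A(X_h)$ for $q\in X_h$, and $\mathcal A(X_h)\subset\mathcal A(X_{h'})$ for $h<h'$, are causal.*

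**Proof.** By (2.1) and the continuity of $\alpha$ and $\beta$, the algebras $\mathcal A(X_k)$ with $k<h$ generate $\mathcal A(X_h)$. A double cone in such an $X_k$ lies in $O_{q_n}$ for large $n$. So the $\mathcal A(O_{q_n})$ increase to $\mathcal A(X_h)$.

The double cone $O_{q_n}$ has size $r_n$, and contains a given $q\in X_h$ for large $n$. Lemma 1.2 gives the convergence and the causality of the first inclusion. In particular $\mathcal A(O_{q_n})\subset\mathcal A(X_{h'})$ is causal, and the second inclusion is the limit of these. $\square$

We write $V_{h,h'}$ for the group of $\mathcal A(X_h)\subset\mathcal A(X_{h'})$.

**2.3 Lemma.** *There is a decomposition $\alpha(s)=\alpha_0(s)\gamma(s)$ into commuting one-parameter unitary groups with the following properties.*

*(i) $\gamma$ commutes with $\beta$, $\bar\alpha$ and the $T(c)$, and $\operatorname{Ad}B(\lambda)\gamma(s)=\gamma(\lambda s)$.*

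*(ii) The triple $(\alpha_0,\beta,B)$ satisfies the hypotheses of Lemma 1.4. The resulting group $D$ commutes with $J$, and*
$$\delta_{X_h}(\lambda)=\beta\big((\lambda-1)/h\big)\,\gamma\big((1-\lambda)h\big)\,D(\lambda).\tag{2.3}$$

**Proof.** *Definition of $\alpha_0$.* By (2.1),
$$\delta_{X_\varepsilon}(\lambda)=\alpha(\varepsilon)\,\beta\big((1-1/\lambda)/\varepsilon\big)B(\lambda)\,\alpha(-\varepsilon).$$
Take $\lambda=1+\varepsilon s$ and let $\varepsilon\downarrow0$. By (1.2) we obtain $V_{\varepsilon,1}(-\varepsilon s)\to\beta(s)$. Since $\delta_{X_1}$ rescales each $V_{\varepsilon,1}$, it follows that
$$\operatorname{Ad}\delta_{X_1}(\lambda)\beta(s)=\beta(\lambda s).$$
Now $\delta_{X_1}(\lambda)=gB(\lambda)g^{-1}$ with $g=\alpha(1)\beta(1)$. So the group $\alpha_0(s)\equiv g^{-1}\beta(s)g$ satisfies $\operatorname{Ad}B(\lambda)\alpha_0(s)=\alpha_0(\lambda s)$.

Put $\beta_a(s)=\operatorname{Ad}\alpha(a)\beta(s)$. Conjugating the definition of $\alpha_0$ by $B(h)$, we get
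$$\beta_{-h}(s)=\operatorname{Ad}\beta(1/h)\,\alpha_0(h^2s),\qquad h>0.\tag{2.4}$$
Hence $\alpha_0(s)=\lim_{h\to\infty}\beta_{-h}(s/h^2)$. This limit is unchanged when $h$ is shifted in the subscript, again by (2.4). So $\alpha_0$ commutes with $\alpha$.

It also commutes with $\bar\alpha$, because $\alpha$ and $\beta$ do. By (2.2), with $\sigma=s/h^2>0$,
$$\operatorname{Ad}\beta_{-h}(\sigma)T(c)=\bar\alpha(\sigma|c|^2)\,T(c)\,N_{-h}(\sigma c)\longrightarrow T(c),$$
because $h\sigma\to0$. So $\alpha_0$ commutes with $T(c)$. We put $\gamma(s)=\alpha(s)\alpha_0(-s)$.

*$\gamma$ commutes with $\beta$.* The group $\alpha_1(s)\equiv J\alpha_0(-s)J$ commutes with $\alpha$, and $\operatorname{Ad}B(\lambda)\alpha_1(s)=\alpha_1(\lambda s)$. Applying $J$ to (2.4) and translating, we get
$$\beta_{a+h}(s)=\operatorname{Ad}\beta_a(-1/h)\,\alpha_1(h^2s),\qquad a\in\mathbf R,\ h>0.\tag{2.5}$$
Let $\varphi=\operatorname{Ad}\beta(-1)$. By (2.4), and by (2.5) with $a=0$,
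$$\varphi(\beta_{-1}(s))=\alpha_0(s),\qquad\varphi(\alpha_1(s))=\beta_1(s),\qquad\varphi(\beta_h(s))=\beta_{h/(1+h)}\big((1+h)^2s\big).$$
Another instance of (2.5) is
$$\beta_h(s)=\operatorname{Ad}\beta_{-1}\big(-\tfrac1{1+h}\big)\,\alpha_1\big((1+h)^2s\big).$$
Apply $\varphi$ to it, and put $k=1/(1+h)$, $r=(1+h)^2s$. The result is
$$\beta_{1-k}(r)=\operatorname{Ad}\alpha_0(-k)\,\beta_1(r),\qquad0<k<1,\ r\in\mathbf R.$$
The left hand side is $\operatorname{Ad}\alpha(-k)\beta_1(r)$. So $\gamma$ commutes with $\beta_1$, and hence with $\beta$. This proves (i).

*Proof of (ii).* Let $w=\beta(1)\alpha_0(1)\beta(1)$. Since $g=\gamma(1)\alpha_0(1)\beta(1)$, the definition of $\alpha_0$ gives $\operatorname{Ad}w\,\alpha_0(s)=\beta(s)$. For $s=1$ this says that $w=\alpha_0(1)\beta(1)\alpha_0(1)$, whence $\operatorname{Ad}w\,\beta(1)=\alpha_0(1)$.

On the other hand, (2.5) with $a=0$, $h=1$ gives
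$$\alpha_1(s)=\operatorname{Ad}\beta(1)\beta_1(s)=\operatorname{Ad}w\,\beta(s).$$
So $\alpha_1(1)=\alpha_0(1)$, and conjugation by $B$ yields $\alpha_1=\alpha_0$. Thus Lemma 1.4 applies. Moreover $JwJ=w^{-1}$ and $J$ commutes with $B$, so $J$ commutes with $D$.

Finally $\alpha(h)\beta(1/h)=\gamma(h)\beta(-1/h)w_h$. By (2.1) and Lemma 1.4,
$$\delta_{X_h}(\lambda)=\operatorname{Ad}\big(\gamma(h)\beta(-1/h)\big)D(\lambda).$$
Since $D(\lambda)=wB(\lambda)w^{-1}$ conjugates $\beta(s)$ into $\beta(\lambda s)$ and $\gamma(s)$ into $\gamma(\lambda s)$, this is (2.3). $\square$

The following step is where $d\ge3$ is essential.

**2.4 Lemma.** *The group $\gamma$ is trivial, and $\beta$ commutes with $\bar\beta$. The vector $\Omega$ is separating for $\mathcal A(V_+)$, and $\delta_{V_+}=D$.*

**Proof.** By (1.2) and (2.3),
$$V_{h,h'}\big(s/(h-h')\big)=\beta(s/hh')\,\gamma(s).$$
Taking two different values of $hh'$, we see that an operator which commutes with $V_{h,h'}$ for all large $h<h'$ commutes with $\beta$ and with $\gamma$.

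Let $q,q'\in V_+$, and choose a causal double cone $O_p$ containing both points. For large $h<h'$, Lemmas 2.2 and 1.3 apply to the chain
$$\mathcal A(O_q)\subset\mathcal A(O_p)\subset\mathcal A(X_h)\subset\mathcal A(X_{h'}).$$
So $\delta_{O_q}(\lambda)\delta_{O_p}(\lambda)^{-1}$ commutes with $V_{h,h'}$, and hence with $\beta$ and $\gamma$. The same holds for $q'$. Therefore
$$\delta_{O_q}(\lambda)\,\delta_{O_{q'}}(\lambda)^{-1}\quad\text{commutes with $\beta$ and $\gamma$, for all }q,q'\in V_+.$$

Let $O_q$ and $O_{q'}$ increase to the rotated half-bands $\bar X_h$ and $\bar X_{h'}$, as in Lemma 2.2. In the limit, $\beta$ and $\gamma$ commute with all $\bar V_{h,h'}$. By the first paragraph, applied to the rotated objects, they commute with $\bar\beta$.

So $\gamma$ commutes with $\beta$, $\bar\beta$, $\alpha$, $\bar\alpha$ and the $T(c)$. By (2.2) and its rotated version, it commutes with the null rotations $N(c)$ and $\bar N(c)$. Since $d\ge3$, these generate the connected Lorentz group. Hence
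$$\gamma(s)=\operatorname{Ad}B(\lambda)\gamma(s)=\gamma(\lambda s)$$
for all $\lambda>0$, and $\gamma=1$.

Now (2.3) shows that $\delta_{X_h}(\lambda)\to D(\lambda)$ as $h\to\infty$. The algebras $\mathcal A(X_h)$ increase to $\mathcal A(V_+)$, and Lemma 1.2 gives the last assertion. $\square$

Since $V_+$ is Lorentz invariant, $D$ commutes with the Lorentz group, and $\bar D=D$. By Theorem 1.1(i),
$$\operatorname{Ad}D(\lambda)T(a)=T(a/\lambda),\qquad a\in M.$$
We therefore let $D(\lambda)$ represent the dilation by $1/\lambda$, which extends $U$ to $G_0$. The pairs $(\alpha,\beta)$ and $(\bar\alpha,\bar\beta)$ commute with each other, and each satisfies Lemma 1.4, with $B$ and $\bar B$ respectively.

**2.5 Lemma.** *Let $a=\xi e_v+\eta e_u$ with $\xi,\eta\ge0$. Then $\mathcal A(R_a)\subset\mathcal A(V_+)$ is causal, and its group is $s\to\beta(-\xi s)\bar\beta(-\eta s)$.*

**Proof.** Causality follows from Lemmas 2.2 and 1.2. If $\xi\eta=0$, the formula is (2.3) or its rotated version.

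Let $\xi,\eta>0$, so that $R_a=O_q$ with $q=e_u/\xi+e_v/\eta$. Put
$$\tilde\alpha(s)=T(sq),\qquad\tilde\beta(s)=\beta(\xi s)\bar\beta(\eta s),\qquad\tilde w=\tilde\beta(1)\tilde\alpha(1)\tilde\beta(1)=w_{1/\xi}\,\bar w_{1/\eta}.$$
By Lemma 1.4, $\operatorname{Ad}\tilde w\,D(\lambda)=\operatorname{Ad}w_{1/\xi}\,B(1/\lambda)=D(1/\lambda)$.

Let $V$ be the group of the inclusion. Lemma 1.3, applied to $O_q\subset X_h\subset V_+$ and to $O_q\subset\bar X_h\subset V_+$, shows that $V$ commutes with $\beta$ and $\bar\beta$. So $z(s)\equiv V(s)\tilde\beta(s)$ is a one-parameter group, with $\operatorname{Ad}D(\lambda)z(s)=z(\lambda s)$, and
$$\delta_{O_q}(\lambda)=\operatorname{Ad}\big(\tilde\beta(-1)z(1)\big)D(\lambda).$$
We must show that $z=1$.

Since $jO_q=O_q-q$, property (c) gives
$$\delta_{O_q}(\lambda)=\operatorname{Ad}\tilde\alpha(1)\big(J\,\delta_{O_q}(1/\lambda)\,J\big).$$
The conjugation $J$ commutes with $D$ and inverts $\beta$. It also inverts $\bar\beta$, being the modular conjugation of the opposite wedge. Putting $z'(s)=\tilde w\,Jz(s)J\,\tilde w^{-1}$, we obtain from the last two displays
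$$\operatorname{Ad}z(1)\,D(\lambda)=\operatorname{Ad}z'(1)\,D(\lambda).$$
But $\operatorname{Ad}D(\lambda)z'(s)=z'(s/\lambda)$. So this equality reads $z(1-\lambda)=z'(1-1/\lambda)$.

Fix $s>0$, take $\lambda<1$, and conjugate by $D\big(s/(1-\lambda)\big)$. We get
$$z(s)=z'\Big(-\frac{(1-\lambda)^2}{\lambda s}\Big).$$
Letting $\lambda\uparrow1$ gives $z(s)=1$. $\square$

**2.6 Theorem.** *Let $\mathcal A$ be a net on $\mathbf R^d$, $d\ge3$, satisfying (a), (b) and (c). If there are arbitrarily large causal double cones, then $\mathcal A$ is conformally covariant. The modular group of $V_+$ is the group of dilations, and that of every double cone is the conjugate one-parameter subgroup of the conformal group.*

**Proof.** By Lemma 2.5 and Lorentz covariance, $\mathcal A(R_a)\subset\mathcal A(V_+)$ is causal for every $a\in\overline V_+$. Let $\kappa(a)$ be the value of its group at $s=1$. Then
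$$\mathcal A(R_a)=\operatorname{Ad}\kappa(a)\,\mathcal A(V_+),\qquad\operatorname{Ad}U(\Lambda)\kappa(a)=\kappa(\Lambda a)\tag{2.6}$$
for every Lorentz transformation $\Lambda$.

Any two vectors $a,b\in\overline V_+$ lie in a common time-like plane, which is a Lorentz transform of the $(u,v)$-plane. So $\kappa(a+b)=\kappa(a)\kappa(b)$ by Lemma 2.5. Hence $\kappa$ extends to a unitary representation of $\mathbf R^d$. It is continuous, being continuous along the vectors of a basis chosen in $V_+$. Moreover $\operatorname{Ad}D(\lambda)\kappa(a)=\kappa(\lambda a)$. Thus $U(G_0)$ acts on $T$ and $\kappa$ as $G_0$ acts on $\tau$ and $k$.

Define
$$\tilde U(\tau_a\,m\,k_b)=T(a)\,U(m)\,\kappa(b).$$
We claim that, for small $a$ and $b$,
$$\kappa(b)T(a)=\tilde U(k_b\tau_a).\tag{2.7}$$
Suppose first that $a=re_u+\bar re_v$ and $b=-se_v-\bar se_u$, with $rs<1$ and $\bar r\bar s<1$. Since $U(m_\mu)=B(\mu)D(\mu)^{-1}$, formula (2.7) follows by comparing (1.3) with (1.1), for each of the two commuting pairs.

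The numbers $rs$ and $\bar r\bar s$ have sum $-2a\cdot b$ and product $a^2b^2$. So by Lorentz covariance (2.7) holds for all small $a,b$ lying in a common time-like plane. This covers every small time-like $a$. A general small $a$ is the sum of two small time-like vectors, and we apply this case twice.

By (2.7), $\tilde U$ is a continuous local homomorphism. It therefore extends to a unitary representation of $\tilde{\mathcal C}$, which fixes $\Omega$ and agrees with $T$, $U$ and $\kappa$ on the corresponding connected subgroups.

Every double cone has the form $O=\tau_pk_aV_+$ with $a\in V_+$. By (2.6),
$$\mathcal A(O)=\operatorname{Ad}\tilde U(\tau_pk_a)\,\mathcal A(V_+),$$
which identifies its modular group. If $g\in\tilde{\mathcal C}$ is close to the identity, then $g\tau_pk_a=\tau_{p'}k_{a'}m$, with $a'\in V_+$ and $m\in G_0$ close to the identity. Since $U(m)$ preserves $\mathcal A(V_+)$,
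$$\operatorname{Ad}\tilde U(g)\mathcal A(O)=\mathcal A(\tau_{p'}k_{a'}V_+)=\mathcal A(gO).\qquad\square$$

**2.7 Corollary.** *Let $\mathcal A$ satisfy (a), (b) and (c), with $d\ge3$.*

*(i) If $\mathcal A$ is not conformally covariant, then no sufficiently large double cone is causal. This applies whenever the energy-momentum spectrum is not dilation invariant.*

*(ii) Suppose that one non-trivial dilation is implemented on $\mathcal A$ by a unitary fixing $\Omega$. If one double cone is causal, then $\mathcal A$ is conformally covariant.*

*(iii) If $\mathcal A$ is additive, it is conformally covariant iff all its double cones are causal.*

**Proof.** Part (i) restates the theorem. In (ii), the powers of the dilation produce arbitrarily large causal double cones. For (iii), the modular group of a double cone in an additive conformal net is its conformal flow, by [5, Theorem 2.3]. This flow maps each $O(p,x)\subset O(p,q)$ into itself for $t\ge0$. $\square$

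*An example derived from the free field.* We show that, for every $d\ge3$, it is not enough to have dilation covariance, geometric modular groups for wedges and light cones, and condition (causality) for the points $x$ on the axis of a double cone.

Let $\mathcal A$ be the conformal net of the free massless scalar field $\phi$ [10]. Let $\mathcal A_0(O)\subset\mathcal A(O)$ be generated by the operators $e^{i\phi(f)}$ with $f$ real, $\operatorname{supp}f\subset O$ and $\int f=0$. This is the net of the field $\partial_\mu\phi$. For $d=3$ it describes the Maxwell field, whose lack of conformal symmetry is discussed in [7]. It is additive, dilation covariant, and satisfies (a) and (b).

We have $\mathcal A_0(O)\ne\mathcal A(O)$. Indeed, take a smooth solution of the wave equation with compactly supported Cauchy data which equals $1$ on $O$. Its Weyl operator commutes with $\mathcal A_0(O)$ but not with $\mathcal A(O)$.

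On the other hand $\mathcal A_0(X_h)=\mathcal A(X_h)$. To see this, take a real $g\in C_c^\infty(X_h)$ with $\int g=1$, and put
$$g_\lambda(u,v,x_\perp)=\lambda^{-d}g(u,v/\lambda^2,x_\perp/\lambda).$$
This function is supported in $X_h$ and has integral $1$. It is obtained from $g$ by a boost and a dilation, so its one-particle norm is proportional to $\lambda^{-(d-2)/2}$. Hence every $e^{i\phi(f)}$ localized in $X_h$ is the limit of the operators $e^{i\phi(f-(\int f)g_\lambda)}\in\mathcal A_0(X_h)$.

Wedges and forward light cones are increasing unions of half-bands, so the two nets agree on them too. Thus $\mathcal A_0$ satisfies (c), and its modular group for $V_+$ is the dilation group $D$.

The inclusion $\mathcal A_0(O_q)\subset\mathcal A_0(V_+)$ is therefore causal. If $V$ is its group, then $\mathcal A_0(O_{q/s})=\operatorname{Ad}V(s)\mathcal A_0(V_+)$ for $s>0$. For $s,\lambda\ge1$, the modular unitary $V(1-\lambda)D(\lambda)$ of $\mathcal A_0(O_q)$ maps this algebra onto $\mathcal A_0(O_{q/s'})$, where $s'=1+\lambda(s-1)\ge s$. So the causality condition holds for all points on the axis.

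Nevertheless no double cone is causal for $\mathcal A_0$. Otherwise all of them would be, and Lemma 2.5 would apply to both nets with the same groups $\beta$ and $\bar\beta$. This would give $\mathcal A_0(O_q)=\mathcal A(O_q)$. By Corollary 2.7(iii), $\mathcal A_0$ is not conformally covariant.

## 3. Further results for dilation covariant theories

Casini, Testé and Torroba [6] showed that the vacuum of a conformal field theory is a Markov state for regions bounded by cuts of a light cone. That is, the modular Hamiltonians of two such regions add up to those of their intersection and union. This property is an ingredient of the entropic irreversibility theorems. We prove a converse under one further assumption:

(d) $\Omega$ is separating for $\mathcal A(V_+)$, and $D(\lambda)\equiv\delta_{V_+}(\lambda)$ satisfies $\operatorname{Ad}D(\lambda)\mathcal A(O)=\mathcal A(\lambda^{-1}O)$.

Label the generators of the light cone by the null vectors $n$ with $n_0=1$, which form a sphere $S$. For $a\in V_+$, the closure of $R_a$ meets the generator $n$ in the segment from $0$ to $n/f_a(n)$, where $f_a(n)=2a\cdot n$. For a bounded function $f\ge0$ on $S$, the algebra of the region below the cut $1/f$ is
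$$\mathcal A[f]=\bigvee\{\mathcal A(R_a):\ a\in V_+,\ f_a\ge f\}.$$
We write $\delta_f$ for its modular group. Note that $\mathcal A[0]=\mathcal A(V_+)$, $\mathcal A[f_a]=\mathcal A(R_a)$, and that $\mathcal A[f]$ decreases as $f$ increases.

A *step function* is a non-negative simple function for the Boolean algebra generated by the spherical caps. The vacuum is *Markov on the light cone* if, for all step functions $f,g$ and all $\lambda>0$,
$$\delta_{\max(f,g)}(\lambda)\,\delta_f(\lambda)^{-1}=\delta_g(\lambda)\,\delta_{\min(f,g)}(\lambda)^{-1}.\tag{3.1}$$
This is the exponentiated form of the additivity of the modular Hamiltonians.

**3.1 Theorem.** *Let $d\ge3$ and assume (a) to (d). If the vacuum is Markov on the light cone, then $\mathcal A$ is conformally covariant.*

**Proof.** By (d), $\operatorname{Ad}D(\lambda)\mathcal A[f]=\mathcal A[\lambda f]$. So $\mathcal A[f]\subset\mathcal A(V_+)$ is causal, and its group $V_f$ satisfies
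$$V_{\lambda f}(s)=V_f(\lambda s),\qquad\delta_f(\lambda)=V_f(1-\lambda)D(\lambda).$$
If $f,g$ are step functions with $fg=0$, then (3.1) gives $V_{f+g}(s)=V_g(s)V_f(s)$ for $s<1$. By rescaling this holds for all $s$. As in Lemma 1.3, the two factors commute.

Two arbitrary step functions are constant on the cells of a common finite partition. Decomposing them accordingly, we find that their groups commute and that
$$V_{f+g}(s)=V_f(s)V_g(s).\tag{3.2}$$

Let $f$ be continuous and strictly positive. Choose a decreasing sequence of step functions $f_n$ with $f\le f_n\le(1+1/n)f$. Then
$$\operatorname{Ad}V_f(1+1/n)\,\mathcal A(V_+)\subset\mathcal A[f_n]\subset\mathcal A[f].$$
So the $\mathcal A[f_n]$ increase to $\mathcal A[f]$, and $V_{f_n}(s)\to V_f(s)$ by Lemma 1.2. Hence (3.2) holds for continuous, strictly positive $f$ and $g$.

Finally let $R_b$ be a double cone and let $x\in R_b$. Then $O_x=R_a$ with $c\equiv a-b\in V_+$. By (3.2),
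$$\operatorname{Ad}\delta_{f_b}(\lambda)\,\mathcal A(R_a)=\operatorname{Ad}\big(V_{f_b}(1-\lambda)V_{f_a}(\lambda)\big)\mathcal A(V_+)=\mathcal A(R_{b+\lambda c}).$$
For $\lambda\ge1$ this algebra is contained in $\mathcal A(R_a)$. Thus every double cone is causal, and Theorem 2.6 applies. $\square$

The net $\mathcal A_0$ of Section 2 satisfies (a) to (d), so the Markov property cannot be dropped.
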